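\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{maindefinition}[theorem]{Main Definition}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Hc}{H_{\cc}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\BMM}{\mathrm{BMM}}
\newcommand{\RA}{\mathrm{RA}}
\newcommand{\wRA}{\mathrm{wRA}}
\newcommand{\ccc}{\mathrm{ccc}}
\newcommand{\ssp}{\mathrm{ssp}}
\newcommand{\proper}{\mathrm{proper}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\closedccc}{\sigma\textup{-closed}*\ccc}
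\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\ot}{ot}

\title{Resurrection axioms and $\sigma$-uplifting cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact consistency strength of the resurrection axioms for proper, semi-proper and axiom-A forcing, with no hypothesis on the continuum. It is that of a $\sigma$-uplifting cardinal, which lies strictly between $\ZFC$ and an inaccessible cardinal. We also prove that weak resurrection for c.c.c.~forcing is equiconsistent with $\ZFC$, even together with $\neg\CH$, and that weak resurrection for stationary-set-preserving forcing is equiconsistent with an uplifting cardinal.
\end{abstract}

\maketitle

\section{Introduction}

A resurrection axiom asserts that whatever forcing does to the theory of $\Hc$ can be undone by more forcing. How much this demands depends on what happens to the ordinals of $\Hc$. If $\cc=\omega_2$, then undoing a large collapse produces a tall elementary extension of $L_{\omega_2}$, and large cardinals appear at once. If $\cc=\omega_1$ and all the forcing is proper, then the ordinals of $\Hc$ never move, and it is not evident that the axiom should have any strength. We shall see that it does, and we shall measure it exactly.

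The axioms are due to Hamkins and Johnstone \cite{HJ14}. Let us call a forcing extension $N$ of $V$ a \emph{resurrection} if $\Hc^V\prec\Hc^N$, each model using its own continuum. For a definable class $\Gamma$ of forcing notions, the \emph{weak resurrection axiom} $\wRA(\Gamma)$ says that each $\Q\in\Gamma$ can be followed by some $\dot\R$ so that every extension by $\Q*\dot\R$ is a resurrection. The \emph{resurrection axiom} $\RA(\Gamma)$ requires in addition that $\Q$ force $\dot\R\in\Gamma$. An inaccessible cardinal $\kappa$ is \emph{uplifting} if $V_\kappa\prec V_\gamma$ for arbitrarily large inaccessible $\gamma$. By their main theorem \cite[theorem 21]{HJ14}, an uplifting cardinal is equiconsistent with each of $\RA(\all)$, $\RA(\ccc)$ and $\wRA(\text{countably closed})+\neg\CH$, and also with
$$\RA(\Gamma)+\neg\CH\qquad\text{and}\qquad\wRA(\Gamma)+\neg\CH,$$
where $\Gamma$ is the class of axiom-A, $\alpha$-proper (for a countable $\alpha$), proper or semi-proper forcing. We refer to these four as the \emph{properness classes}.

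That theorem does not determine the strength of $\RA(\proper)$ itself, which is consistent with $\CH$ by \cite[theorem 6]{HJ14}. Nor does it cover $\wRA(\ccc)$, or the class $\ssp$ of forcing notions preserving stationary subsets of $\omega_1$. The first of these gaps is filled by weakening inaccessibility to closure under countable sequences.

\begin{maindefinition}
A cardinal $\kappa$ of uncountable cofinality is \emph{$\sigma$-uplifting} if $V_\kappa\prec V_\gamma$ for arbitrarily large $\gamma$ of uncountable cofinality.
\end{maindefinition}

Our main result, theorem~\ref{T.Main}, sorts the axioms into three distinct levels of consistency strength.
\begin{enumerate}
\item $\wRA(\ccc)$, with or without $\neg\CH$, is equiconsistent with $\ZFC$.
\item For each properness class $\Gamma$, both $\RA(\Gamma)$ and $\wRA(\Gamma)$ are equiconsistent with a $\sigma$-uplifting cardinal.
\item $\wRA(\ssp)$ is equiconsistent with an uplifting cardinal.
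\end{enumerate}
In particular, $\RA(\proper)$ is weaker than one inaccessible cardinal. For the full axiom $\RA(\ssp)$ we obtain only bounds, although they show that it lies above all three levels. Along the way we answer \cite[question 15]{HJ14}: every uplifting cardinal has an uplifting Laver function.

Subsequent work on resurrection has developed boldface \cite{HJ17}, unbounded \cite{Tsa15}, iterated \cite{AV17} and virtual \cite{Fuc18} forms of the axioms, and has combined them with maximality principles \cite{Min21}. For proper forcing that work concerns $H_{\omega_2}$ or larger structures. To our knowledge, an uplifting cardinal has remained the best upper bound for $\RA(\proper)$ and $\wRA(\ccc)$, and no lower bound was known for $\RA(\proper)$ alone. Closer in spirit is Friedman's study \cite{Fri04} of generic $\Sigma^1_3$ absoluteness, a consequence of resurrection which for proper and semi-proper forcing has no large cardinal strength. Our lower bounds rely on forcing techniques of Jensen--Solovay, Todor\v{c}evi\'c, Shelah--Stanley and Schindler, credited where they are used.

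Classes of forcing notions are taken up to forcing equivalence. The class $\closedccc$ consists of the iterations of a countably closed forcing followed by a c.c.c.~forcing; it is contained in each properness class. We shall make repeated use of two known facts. First, $\wRA(\text{countably closed})+\neg\CH$ implies that $\cc^V$ is uplifting in $L$ \cite[theorem 16]{HJ14}. Second, by Jensen's covering theorem, if $X$ is a set of ordinals and $X^\sharp$ does not exist, then $2^\nu=\nu^+=(\nu^+)^{L[X]}$ for every singular strong limit cardinal $\nu>\sup X$.

\section{Resurrection axioms and coding by reals}\label{S.Coding}

Under $\CH$, a resurrection axiom speaks only of $H_{\omega_1}$. We begin by showing that it can nevertheless control a structure containing uncountable ordinals.

Assume throughout this section that $\omega_1=\omega_1^{L[a]}$ for some $a\of\omega$. Fix an almost disjoint family $\langle x_{\xi,\eta}\mid\xi,\eta<\omega_1\rangle$ of infinite subsets of $\omega$, definable from $a$ over $L_{\omega_1}[a]$, and for $r\of\omega$ let
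$$E_r=\{(\xi,\eta)\mid r\cap x_{\xi,\eta}\text{ is infinite}\}.$$
Almost disjoint forcing \cite{JS70} is $\sigma$-centered and gives any prescribed relation on $\omega_1$ the form $E_r$. A finite-support product therefore does this for all ground-model relations at once, and is c.c.c.

Call $r$ a \emph{code} if $E_r$ is well-founded and extensional on $\omega_1$. In this case let $\pi_r:\langle\omega_1,E_r\rangle\cong\langle M_r,\in\rangle$ be the Mostowski collapse. The \emph{coded sets} are the elements of the transitive set
$$\C=\bigcup\{M_r\mid r\text{ is a code}\}\of H_{\omega_2}.$$
If $N$ is an extension with the same $\omega_1$, then codes remain codes in $N$, with the same collapse maps, and so $\C\of\C^N$.

\begin{lemma}[Coding Lemma]\label{L.Coding}
Assume $\CH$, $\omega_1=\omega_1^{L[a]}$ and $\wRA(\Gamma)$, where $\Gamma$ is one of the classes $\ccc$, $\closedccc$ and $\ssp$. Let $\kappa=\C\cap\Ord$. Every extension $V[g]$ by forcing in $\Gamma$ has a further extension $N$ with the same $\omega_1$ such that, for $\gamma=\C^N\cap\Ord$,
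\begin{enumerate}
\item $\C\prec\C^N$ and $H_{\omega_2}^{V[g]}\of\C^N$;
\item $L_\kappa\prec L_\gamma$;
\item $\kappa$ and $\gamma$ have uncountable cofinality in $L$.
\end{enumerate}
Moreover, $H_{\omega_1}\of\C\prec_{\Sigma_1}V[g]$ and $\omega_1<\kappa<\omega_2$.
\end{lemma}

\begin{proof}
In $\Hc=H_{\omega_1}$ every set is countable and every ordinal is countable in $L[a]$. So if $N$ is any resurrection, then $\cc^N=\omega_1^N=\omega_1^{L[a]}=\omega_1$, and $H_{\omega_1}\prec H_{\omega_1}^N$.

The relation $E_r$ is uniformly definable over $H_{\omega_1}$ from $r$ and $a$. Since ill-foundedness has countable witnesses, being a code is also definable there. Hence the following is a first-order statement about $a$ in $H_{\omega_1}$.
\begin{itemize}
\item[$(*)$] For all sequences of codes $r_n$ and countable ordinals $\xi_n$, where $n<\omega$, there are a code $s$, reals $t_n$ and a countable ordinal $\zeta$ with the following properties. Each $E_{t_n}$ is the graph of an injection $e_n:\omega_1\to\omega_1$ which, for every $\eta$, maps the $E_{r_n}$-predecessors of $\eta$ onto the $E_s$-predecessors of $e_n(\eta)$; and the $E_s$-predecessors of $\zeta$ are exactly the ordinals $e_n(\xi_n)$.
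\end{itemize}
These properties say that $\pi_s\circ e_n=\pi_{r_n}$ and $\pi_s(\zeta)=\{\pi_{r_n}(\xi_n)\mid n<\omega\}$.

We claim that $(*)$ is true. Given the $r_n$ and $\xi_n$, take a transitive set $M$ of size $\omega_1$ which includes every $M_{r_n}$ and has $\{\pi_{r_n}(\xi_n)\mid n<\omega\}$ as an element. Fix a bijection $\pi:\omega_1\to M$. By c.c.c.~forcing, add reals coding the pullback of $\in$ under $\pi$ and the maps $\pi^{-1}\circ\pi_{r_n}$. These reals witness the given instance of $(*)$ in any subsequent resurrection, and so by elementarity there are witnesses in $V$. This proves $(*)$, and by elementarity again, $(*)$ holds in every resurrection.

Now $(*)$ yields an interpretation of $\C$ in $H_{\omega_1}$, in which the pair $(r,\xi)$ stands for $\pi_r(\xi)$. Namely, $\pi_r(\xi)=\pi_{r'}(\xi')$ just in case there are a code $s$ and coded embeddings $e,e'$ of $E_r,E_{r'}$ into $E_s$, as in $(*)$, with $e(\xi)=e'(\xi')$. Membership is defined in the same way using $e(\xi)\mathrel{E_s}e'(\xi')$. The same formulas interpret $\C^N$ in $H_{\omega_1}^N$ for any resurrection $N$, and the pairs in $V$ keep their values. Thus $\C\prec\C^N$. Given $V[g]$, first code all its relations on $\omega_1$ by c.c.c.~forcing, and then pass to a resurrection $N$. This gives (1).

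By (1) and L\'evy absoluteness, a $\Sigma_1$ statement true in $V[g]$ about elements of $\C$ holds in $\C^N$, and hence in $\C$. In particular, $\C$ satisfies that unions, ordinal successors and the levels $L_\alpha$ exist, according to their usual $\Sigma_1$ definitions. So does $\C^N$. A single formula therefore defines $L_\kappa$ in $\C$ and $L_\gamma$ in $\C^N$, which gives (2).

By $(*)$, every countable subset of $\C$ belongs to $\C$, and likewise for $\C^N$ in $N$. Together with closure under unions and successors, this shows that $\kappa$ and $\gamma$ have uncountable cofinality in $V$ and $N$, respectively, which gives (3). It also shows that $H_{\omega_1}\of\C$. Finally, $\omega_1$ is the least uncountable ordinal of $\C^N$ and so belongs to $\C$, while $|\C|=\omega_1$ by $\CH$.
\end{proof}

The lemma does not tell us that $\gamma$ is a cardinal in $L$, since $N$ may simply fail to code the level of $L$ at which $\gamma$ is collapsed. To exclude this we use Todor\v{c}evi\'c's $\Sigma_1$ witnesses for regularity in $L$ \cite{Tod84,Tod02}; see also \cite[section 1.2]{Hof24}.

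Recall Jensen's global square sequence in $L$ \cite{Jen72,Dev84}. To each limit ordinal $\beta$ that is singular in $L$ it assigns a club $C_\beta\of\beta$ of order type less than $\beta$. If $\alpha<\beta$ is a limit point of $C_\beta$, which we write as $\alpha\lhd\beta$, then $\alpha$ is singular in $L$ and $C_\alpha=C_\beta\cap\alpha$. The relation ``$\beta$ is singular in $L$ and $x=C_\beta$'' is $\Sigma_1$ without parameters.

Say that an ordinal $\mu$ is \emph{certified} if there are a club $D\of\mu$ of order type $\omega_1$, consisting of limit ordinals singular in $L$, and a function $F:D\to\omega$ such that $F(\alpha)\neq F(\beta)$ whenever $\alpha\lhd\beta$ are in $D$. This is a $\Sigma_1$ property of $\mu$ and $\omega_1$.

\begin{lemma}[Todor\v{c}evi\'c]\label{L.Certified}
Every certified ordinal is regular in $L$. If $\nu$ is an uncountable cardinal and $\mu=\nu^+=(\nu^+)^L$, then $\mu$ is certified in an extension by $\closedccc$ forcing.
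\end{lemma}

\begin{proof}
A certified $\mu$ has cofinality $\omega_1$. If it were singular in $L$, then $F$ would be injective on the uncountable set of limit points of $C_\mu$ lying in $D$.

For the second statement, force with $\Coll(\omega_1,\mu)$ and choose a club $D\of\mu$ of order type $\omega_1$ consisting of limit ordinals above $\nu$. Then $\langle D,\lhd\rangle$ is a tree. If it has no uncountable chain, then the c.c.c.~specializing forcing of \cite{BMR70} adds the required $F$.

The union of the $C_\beta$ along an uncountable chain would be a club $T\of\mu$ with $T\cap\delta=C_\delta$ at each of its limit points $\delta<\mu$. No such $T$ lies in $V$, where every club in $\mu$ has a limit point $\delta$ with $\ot(T\cap\delta)=\delta$. So below a condition forcing $\dot T$ to be such a club, there are $p_0$ and $q_0$ which disagree on whether some $\eta$ is in $\dot T$. Extend them alternately to find $\eta<\delta_0<\delta_1<\cdots$ with $p_{n+1}\Vdash\delta_{2n}\in\dot T$ and $q_{n+1}\Vdash\delta_{2n+1}\in\dot T$. Lower bounds of the two sequences both force $\dot T\cap\delta=C_\delta$, where $\delta=\sup_n\delta_n$, contrary to their disagreement at $\eta$.
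\end{proof}

\section{The $\sigma$-uplifting cardinals}\label{S.Cardinals}

A cardinal $\kappa$ is \emph{worldly} if $V_\kappa\models\ZFC$, which is the case whenever $V_\kappa\prec V_\gamma$ for some $\gamma>\kappa$. Hamkins \cite{Ham20} calls $\kappa$ \emph{totally otherworldly} if there are arbitrarily large such $\gamma$. Thus $\sigma$-uplifting cardinals are totally otherworldly, and uplifting cardinals are $\sigma$-uplifting. In consistency strength the new notion lies strictly between a totally otherworldly cardinal and an inaccessible cardinal:

\begin{theorem}\label{T.Bounds}\
\begin{enumerate}
\item If $\delta$ is inaccessible, then $V_\delta$ has a $\sigma$-uplifting cardinal.
\item If $\kappa$ is $\sigma$-uplifting, then $V_\kappa$ is a model of $\ZFC$ with a totally otherworldly cardinal.
\item If there is a $\sigma$-uplifting cardinal, then there is $\kappa$ of cofinality $\omega_1$ such that $V_\kappa\prec V_\gamma$ for arbitrarily large $\gamma$ of cofinality $\omega_1$.
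\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\delta$ is worldly and has uncountable cofinality. The reflection theorem in $V_\delta$ provides a club in $\delta$ for each formula. Intersecting these, we get a club of $\beta<\delta$ with $V_\beta\prec V_\delta$, and these $V_\beta$ form an elementary chain. This gives (2). If the cofinality of $\delta$ exceeds $\omega_1$, then the club has unboundedly many points of cofinality $\omega_1$. This gives (1), and also (3), by applying it where necessary to the given $\sigma$-uplifting cardinal and to its targets.
\end{proof}

We pause to settle the question about Laver functions. An \emph{uplifting Laver function} for $\kappa$ is a function $\ell$ from $\kappa$ to $V_\kappa$, possibly partial, such that for every set $x$ there are arbitrarily large inaccessible $\gamma$ and corresponding $\ell^*$ with $\langle V_\kappa,\in,\ell\rangle\prec\langle V_\gamma,\in,\ell^*\rangle$ and $\ell^*(\kappa)=x$. In \cite{HJ14} such functions are obtained from $V=\mathrm{HOD}$. The familiar forcing for global choice removes that hypothesis.

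\begin{theorem}\label{T.Laver}
Every uplifting cardinal has an uplifting Laver function.
\end{theorem}

\begin{proof}
For inaccessible $\delta$, consider the class in $V_\delta$ of all functions whose domain is an ordinal, ordered by extension. There are only $\delta$ many dense subclasses definable over $V_\delta$ with parameters, and the order is ${<}\delta$-closed. So every condition extends in $V$ to a \emph{generic} function $\ell:\delta\to V_\delta$, one whose initial segments meet all these classes. Let $p$ force $\ell(\alpha)=y$ when $(\alpha,y)\in p$, let it force the other atomic statements when they are true, and continue by the usual recursion. For each formula the forcing relation is definable over $V_\delta$, by a definition independent of $\delta$. By induction on formulas, a statement holds in $\langle V_\delta,\in,\ell\rangle$, for generic $\ell$, exactly when an initial segment of $\ell$ forces it.

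Let $\kappa$ be uplifting and $\ell:\kappa\to V_\kappa$ generic. Given $x$, take any inaccessible $\gamma>\kappa$ with $x\in V_\gamma$ and $V_\kappa\prec V_\gamma$. Extend the condition $\ell\cup\{(\kappa,x)\}$ to a generic $\ell^*:\gamma\to V_\gamma$. A statement true in $\langle V_\kappa,\in,\ell\rangle$ is forced in $V_\kappa$ by an initial segment of $\ell$. The same condition forces it in $V_\gamma$, and so it is true in $\langle V_\gamma,\in,\ell^*\rangle$.
\end{proof}

Consequently, the forcing of $\RA(\ccc)$ in \cite[theorem 20]{HJ14} can be carried out over any model with an uplifting cardinal.

\section{Resurrection axioms and proper forcing}\label{S.Proper}

We prove the lower bound first. It needs only a small part of $\wRA(\text{axiom-A})$.

\begin{theorem}\label{T.Lower}
If $\wRA(\closedccc)$ holds, then either $\omega_1^V$ is inaccessible in $L$ or there is a $\sigma$-uplifting cardinal in $L$.
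\end{theorem}

\begin{proof}
If $\CH$ fails, then $\cc^V$ is uplifting in $L$. So assume that $\CH$ holds and that $\omega_1$ is a successor cardinal in $L$. Then $0^\sharp$ does not exist and $\omega_1=\omega_1^{L[a]}$ for some real $a$. Let $\C$ and $\kappa$ be as in lemma~\ref{L.Coding}. We show that $\kappa$ is $\sigma$-uplifting in $L$.

By covering and lemma~\ref{L.Certified}, some ordinal above $\kappa$ is certified in an extension by $\closedccc$ forcing. Since $\C$ is $\Sigma_1$-elementary in that extension, for every $\alpha<\kappa$ it satisfies that some ordinal above $\alpha$ is certified. That is,
$$\C\models\text{the certified ordinals are unbounded}.$$

Fix any $\theta>\kappa$ and apply lemma~\ref{L.Coding} to an extension by $\Coll(\omega_1,\theta)$. We obtain $N$ and $\gamma>\theta$ with $\C\prec\C^N$ and $L_\kappa\prec L_\gamma$, where both $\kappa$ and $\gamma$ have uncountable cofinality in $L$. The displayed statement holds also in $\C^N$. Because being certified is $\Sigma_1$ and $\omega_1^N=\omega_1$, ordinals certified in $\C$ or $\C^N$ are certified in $N$, and hence regular in $L$. So $\kappa$ and $\gamma$ are limit cardinals of $L$, and $L_\kappa$ and $L_\gamma$ are correct about the cardinals of $L$.

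If $\kappa=\aleph_\eta^L$ with $\eta<\kappa$, then $\kappa$ would be definable in $L_\gamma$ from an element of $L_\kappa$, which is impossible. So $\kappa=\aleph_\kappa^L$. Thus $L_\kappa$, and with it $L_\gamma$, satisfies that $\aleph_\eta$ exists for all $\eta$, and so $\gamma=\aleph_\gamma^L$ as well. By the GCH in $L$, we conclude that $V_\kappa^L=L_\kappa\prec L_\gamma=V_\gamma^L$, as required.
\end{proof}

For the converse we use the lottery iteration of \cite[theorems 18 and 19]{HJ14}, but we run it to a cardinal of cofinality $\omega_1$. The iteration then collapses its own length.

\begin{theorem}\label{T.Upper}
Let $\Gamma$ be a properness class. If there is a $\sigma$-uplifting cardinal, then some forcing in $\Gamma$ forces $\RA(\Gamma)+\CH$.
\end{theorem}

\begin{proof}
Call $\gamma$ a \emph{target} of $\beta$ if $\gamma>\beta$ has cofinality $\omega_1$ and $V_\beta\prec V_\gamma$. By theorem~\ref{T.Bounds}, fix $\kappa$ of cofinality $\omega_1$ with arbitrarily large targets. Let $f(\beta)$ be the supremum of the targets of $\beta$ if these are bounded, and $0$ otherwise.

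Consider the following definable iteration along the ordinals. It has countable support, or revised countable support in the semi-proper case. At stage $\beta$, first force with the lottery sum of the trivial forcing and all members of $\Gamma^{V[G_\beta]}$ of rank less than $f(\beta)$, so that the generic filter selects one of these and forces with it. Then collapse $|\P_\beta|$ and the continuum of $V[G_\beta]$ to $\omega_1$ with countable conditions. Each stage is in $\Gamma$. By the preservation theorems of Shelah \cite{She98} and, for axiom A, Koszmider \cite{Kos93}, iterations of this kind are in $\Gamma$, and so are their tails after any successor stage.

Let $\P$ be the iteration of length $\kappa$ given by this definition in $V_\kappa$, and let $G\of\P$ be $V$-generic. Since $\kappa$ has cofinality $\omega_1$ and the initial segments preserve $\omega_1$, either kind of support takes the direct limit at $\kappa$. So $\P=\bigcup_{\beta<\kappa}\P_\beta$ is in $\Gamma$ and preserves $\omega_1$.

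Every real of $V[G]$ is decided by countably many conditions in $G$. As $\kappa$ still has cofinality $\omega_1$ in $V[G]$, these conditions lie in a single $G_\beta$. So the real belongs to $V[G_\beta]$ and hence to $V_\kappa[G_\beta]$. The reals of each $V[G_\beta]$ have size $\omega_1$ after stage $\beta$, and taking the union along a cofinal $\omega_1$-sequence, we see that $\CH$ holds in $V[G]$. Thus $\Hc^{V[G]}$ is precisely the class of hereditarily countable sets of $V_\kappa[G]=\bigcup_{\beta<\kappa}V_\kappa[G_\beta]$.

Now let $\Q\in\Gamma^{V[G]}$. Choose a target $\delta$ of $\kappa$ above the rank of $\Q$, and let $\gamma$ be the next target. Then $f^{V_\gamma}(\kappa)=\delta$. Let $\P^*$ be the iteration as defined in $V_\gamma$. By elementarity its first $\kappa$ stages form $\P$. Membership in $\Gamma$ is absolute between $V[G]$ and $V_\gamma[G]$, so $\Q$ occurs in the lottery at stage $\kappa$. Below the condition selecting $\Q$, the forcing $\P^*/G$ therefore has the form $\Q*\dot\R$, where $\dot\R$ is forced to be in $\Gamma$.

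Let $g*h\of\Q*\dot\R$ be $V[G]$-generic, and let $G^*=G*g*h$. The forcing relation for the direct limit of a definable class-length iteration is definable, formula by formula, and so $V_\kappa\prec V_\gamma$ lifts to $V_\kappa[G]\prec V_\gamma[G^*]$; this is the lifting lemma \cite[lemma 17 and the remarks following it]{HJ14}. Since $\gamma$ has cofinality $\omega_1$, our analysis of $\P$ applies equally to $\P^*$, and $\Hc^{V[G^*]}$ is the class of hereditarily countable sets of $V_\gamma[G^*]$. Hence $\Hc^{V[G]}\prec\Hc^{V[G][g*h]}$.
\end{proof}

\section{Resurrection axioms and c.c.c.~forcing}\label{S.ccc}

Although $\RA(\ccc)$ has the strength of an uplifting cardinal, its weak form needs no large cardinals. The reason is that under $\MA_{\aleph_1}$ a product of two c.c.c.~posets is c.c.c. This lets a single iteration deal with all of its small subextensions at once.

\begin{theorem}\label{T.ccc}
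Suppose that $\delta\geq\omega_2$ and $\delta^{<\delta}=\delta$. Then there is a c.c.c.~forcing of size $\delta$ which forces $\wRA(\ccc)$ and $\cc=\delta$.
\end{theorem}

\begin{proof}
In a c.c.c.~extension $W$ of $V$, call a c.c.c.~poset \emph{bad} if it forces that no condition in any further c.c.c.~forcing forces $H_\delta^W\prec H_\delta$. Suppose that $W\models\cc=\delta$ and that $W$ has no bad poset. Then every c.c.c.~poset $\Q\in W$, having no bad restriction, forces that some further c.c.c.~forcing achieves $H_\delta^W\prec H_\delta$. Following this with $\Coll(\delta,\cc)$ leaves $H_\delta$ unchanged and restores $\cc=\delta$. So $W\models\wRA(\ccc)$.

Call a poset $\A$ \emph{small} if it is c.c.c., has size $\delta$ and forces $\MA_{\aleph_1}+\cc=\delta$. It suffices to find a condition in a small poset forcing that there is no bad poset. Suppose that there is none, so that every small $\A$ has a name $\dot\Q_\A$ for a bad poset. Because $\A$ forces $\MA_{\aleph_1}$, this poset remains c.c.c.~in every c.c.c.~extension of $V^\A$.

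Define a finite-support iteration $\langle\P_i\mid i\leq\delta^+\rangle$, beginning with $\delta$ many Cohen reals. At each later stage $i$, force with the finite-support product of the posets $(\dot\Q_\A)_{G_i\cap\A}$, where $\A$ ranges over all small complete suborders of $\P_i$ in $V$. Follow this with a c.c.c.~forcing of $\MA_{\aleph_1}$. Inductively, $V[G_i]$ is a c.c.c.~extension of each $V[G_i\cap\A]$, so each factor is c.c.c.~in every c.c.c.~extension of $V[G_i]$. Hence all finite subproducts are c.c.c., and so is the whole product. Thus $\P=\P_{\delta^+}$ is c.c.c. It forces $\MA_{\aleph_1}$, since any poset on $\omega_1$ with $\omega_1$ many dense sets appears at some successor stage.

Take $M\prec H_\theta$, for a large regular $\theta$, with $\P,\delta\in M$, $|M|=\delta$ and $M^{<\delta}\of M$. Let $\A=\P\cap M$. Conditions of $\A$ that are compatible in $\P$ are compatible in $\A$, by elementarity. So every maximal antichain of $\A$ is countable, belongs to $M$, and is maximal in $\P$. Thus $\A$ is a complete suborder of $\P$, of size $\delta$.

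Let $G\of\P$ be $V$-generic. A nice name for a subset of an ordinal below $\delta$ has size less than $\delta$, so it belongs to $M$ if and only if it is an $\A$-name. Since such subsets code the elements of $H_\delta$, and $M[G]\prec H_\theta[G]$, it follows that
$$H_\delta^{V[G\cap\A]}=M[G]\cap H_\delta^{V[G]}\prec H_\delta^{V[G]}.$$
Both $\MA_{\aleph_1}$ and $\cc\geq\delta$ are expressible in $H_\delta$, so they hold in $V[G\cap\A]$, while $\cc\leq\delta$ there by counting names. As $G$ was arbitrary, $\A$ is small.

But $\A\of\P_i$ for some $0<i<\delta^+$. Stage $i$ therefore added a $V[G\cap\A]$-generic filter $g$ for the bad poset $(\dot\Q_\A)_{G\cap\A}$. The model $V[G]$ is a c.c.c.~extension of the intermediate model $V[G\cap\A][g]$, and so the displayed elementarity contradicts badness.
\end{proof}

The restriction $\delta\geq\omega_2$ cannot be removed. For c.c.c.~forcing, in contrast with proper forcing, it is $\CH$ that raises the strength of weak resurrection.

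\begin{theorem}\label{T.cccCH}
$\wRA(\ccc)+\CH$ implies that in $L$ there is a worldly cardinal of uncountable cofinality.
\end{theorem}

\begin{proof}
We may assume that $\omega_1$ is not inaccessible in $L$, so that lemma~\ref{L.Coding} applies. We claim that $(\alpha^+)^L<\omega_2$ for all $\alpha<\kappa$. Granting this, take $L_\kappa\prec L_\gamma$ as in that lemma, where $\kappa<\omega_2\leq\gamma$. Each such $(\alpha^+)^L$ is definable from $\alpha$ in $L_\gamma$, so $\kappa$ is a limit cardinal of $L$. As in theorem~\ref{T.Lower}, it follows that $\kappa=\aleph_\kappa^L$ and $L_\kappa=V_\kappa^L$. Collection holds in $L_\kappa$, because $L_\kappa$ itself collects the witnesses in $L_\gamma$. So $\kappa$ is as required.

Suppose that the claim fails, so that $(\alpha^+)^L=\omega_2$ for some $\alpha$ with $\omega_1\leq\alpha<\kappa$. Fix a bijection $e:\omega_1\to\alpha$ in $\C$, and let $\F=\{X\circ e\mid X\in{}^\alpha2\cap L\}$. This set has size $\omega_2$. It is included in every $\C^N$ given by lemma~\ref{L.Coding} and is correctly defined there from $e$. Consider the assertion that there are a tree $T\of 2^{<\omega_1}$ and sets $a_s,b_s\of\omega$, for $s\in T$, such that
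\begin{enumerate}
\item[(a)] $a_s\subsetneq^*a_t$ and $b_t\subsetneq^*b_s$ whenever $s\subsetneq t$, and $a_s\of^*b_t$ if and only if $s$ and $t$ are comparable;
\item[(b)] every $f\in\F$ is a branch of $T$, for which there is $x\of\omega$ with $a_{f\restrict\xi}\of^*x\of^*b_{f\restrict\xi}$ for all $\xi<\omega_1$.
\end{enumerate}
For $T=(2^{<\omega_1})^V$, these requirements describe a partial order on formal symbols $a_s$, $b_s$ and $x_f$. Any partial order can be embedded into $P(\omega)/\mathrm{fin}$ by c.c.c.~forcing \cite{Hec74}. So the assertion holds in some $\C^N$, and hence in $\C$. Fix a witnessing system in $\C$. By elementarity, it satisfies (a) and (b) in every $\C^N$.

By (a), no real $x$ serves for two different branches in (b). So by $\CH$ there is $f\in\F$ for which $V$ has no such $x$, and the sets $a_{f\restrict\xi}$ and $b_{f\restrict\xi}$ form an $(\omega_1,\omega_1^*)$-gap. By a theorem of Kunen (see \cite{Sch93}), there is a c.c.c.~forcing after which this gap cannot be filled in any $\omega_1$-preserving extension. Applying lemma~\ref{L.Coding} to that forcing gives an $N$ in which (b) fails, a contradiction.
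\end{proof}

\section{Resurrection axioms and stationary-set-preserving forcing}\label{S.ssp}

Passing from semi-proper to stationary-set-preserving forcing restores the full strength of an uplifting cardinal, even under $\CH$. The two lemmas of this section are forms of known results. The coding comes from \cite{JS70}, the reshaping argument from Shelah and Stanley \cite{SS92}, and its stationary-set-preserving version, with the descending functions used below, from Schindler \cite{Sch01,Sch04,Sch06}. We include proofs of the forms that we need.

\begin{lemma}\label{L.Prepare}
Suppose that some set of ordinals $X$ has no sharp. Then for every ordinal $\theta$ there is a countably closed forcing after which $|\theta|\leq\omega_1$ and $H_{\omega_2}=L_{\omega_2}[A]$ for some $A\of\omega_1$.
\end{lemma}

\begin{proof}
Take a singular strong limit cardinal $\nu$ of uncountable cofinality above $\theta$ and $\sup X$, and force with $\Coll(\omega_1,\nu)$. By covering, the extension satisfies $\CH$ and $2^{\omega_1}=\omega_2=(\nu^+)^{L[X]}$. Choose $A_0\of\omega_1$ coding $X$, the collapse and all the reals. Then $L[A_0]$ computes $\omega_1$ and $\omega_2$ correctly, and so contains an almost disjoint $\omega_2$-sequence of subsets of $\omega_1$. Choose $B\of\omega_2$ with $H_{\omega_2}\of L[B]$, and use that sequence to code $B$ by a set $A_1\of\omega_1$. This almost disjoint forcing is countably closed, $\omega_2$-c.c.\ and contained in $H_{\omega_2}$, and its generic filter is computable from $A_0$ and $A_1$. So every subset of $\omega_1$ in the final model belongs to $L[A_0,A_1]$. Let $A$ code $A_0$ and $A_1$.
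\end{proof}

A set $Y\of\omega_1$ is \emph{reshaped} if every $\xi<\omega_1$ is countable in $L[Y\cap\xi]$. In this case let $f_Y(\xi)<\omega_1$ be the least $\beta$ such that $\xi$ is countable in $L_{\beta+1}[Y\cap\xi]$. For reshaped $Y$ there is a c.c.c.~forcing adding a real $b$ with $Y\in L[b]$, and hence with $\omega_1=\omega_1^{L[b]}$ \cite{JS70}.

\begin{lemma}\label{L.Reshape}
Suppose that $H_{\omega_2}=L_{\omega_2}[A]$ with $A\of\omega_1$, and that $f:\omega_1\to\Ord$ satisfies $\ot(M\cap\omega_2)\leq f(M\cap\omega_1)$ for club many countable $M\prec H_{\omega_2}$. Then some forcing in $\ssp$ adds a reshaped set $Y$ and a club on which $f_Y<f$.
\end{lemma}

\begin{proof}
A condition is a triple $(\alpha,y,c)$, with \emph{length} $\alpha<\omega_1$, with $y\of\alpha$ and with $c\of\alpha+1$ closed, such that
\begin{enumerate}
\item $2\eta+1\in y$ if and only if $\eta\in A$, whenever $2\eta+1<\alpha$;
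\item every $\xi\leq\alpha$ is countable in $L[y\cap\xi]$;
\item every $\xi\in c$ is countable in $L_{f(\xi)}[y\cap\xi]$.
\end{enumerate}
A condition $(\alpha',y',c')$ extends it if $\alpha'\geq\alpha$, $y'\cap\alpha=y$ and $c'\cap(\alpha+1)=c$. All conditions belong to $H_{\omega_1}=L_{\omega_1}[A]$.

Let $S\of\omega_1$ be stationary, let $\dot D$ be a name for a closed unbounded subset of $\omega_1^V$, and let $q_0$ be a condition. Given $q=(\alpha,y,c)$ and a countable limit ordinal $\delta>\alpha+\omega$, we can extend $q$ to length $\delta+1$ so that $\delta$ is the only limit ordinal added to $y$. Indeed, to maintain (2) it suffices to write a real coding $\delta$ on the even successor ordinals between $\alpha$ and $\alpha+\omega$. Let $\Phi(q,\delta)$ be a further extension which forces some ordinal between $\delta$ and its own length into $\dot D$. Let $E$ be the club of those $\delta<\omega_1$ which are limits of limit ordinals and for which $L_\delta[A]$ contains $q_0$ and is closed under $\Phi$.

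Choose a countable $M\prec H_{\omega_2}$ containing $A$ and $E$, with $\xi=M\cap\omega_1\in S$ and $\beta=\ot(M\cap\omega_2)\leq f(\xi)$. Its transitive collapse is $L_\beta[A\cap\xi]$. This model contains $E\cap\xi$, as well as a sequence of surjections from $\omega$ onto the nonzero ordinals below $\xi$. Pick $\delta_0<\delta_1<\cdots$ in $E$ cofinal in $\xi$, and set $q_{n+1}=\Phi(q_n,\delta_n)$. Inductively, $q_n\in L_{\delta_n}[A]$, and $q_{n+1}\in L_{\delta'}[A]$ for the next element $\delta'$ of $E$ above $\delta_n$. Writing $q_n=(\alpha_n,y_n,c_n)$ and $y=\bigcup_ny_n$, we therefore have
$$y\cap E=\{\delta_n\mid n<\omega\}.$$
The odd part of $y$ gives $A\cap\xi$, and $\beta$ is primitive recursively closed, so $L_\beta[A\cap\xi]\of L_\beta[y]$. Thus $L_\beta[y]$ contains both the sequence $\langle\delta_n\mid n<\omega\rangle$ and the sequence of surjections, and so $\xi$ is countable in $L_\beta[y]$. It follows that $(\xi,y,\bigcup_nc_n\cup\{\xi\})$ is a condition. It extends every $q_n$ and so forces $\xi\in\dot D\cap S$.

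Hence the forcing preserves $\omega_1$ and its stationary subsets. The construction also shows that the third coordinates of the generic filter have unbounded union. This is the required club, and the union of the second coordinates is the required $Y$.
\end{proof}

\begin{theorem}\label{T.ssp}\
\begin{enumerate}
\item $\wRA(\ssp)$ implies that $\cc^V$ is uplifting in $L$.
\item $\RA(\ssp)$ implies that every set has a sharp.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\CH$ fails, then both statements are known: we recalled (1) in the introduction, and $\wRA(\ssp)+\neg\CH$ implies bounded Martin's maximum $\BMM$ \cite[theorem 4]{HJ14}, under which every set has a sharp \cite{Sch04}. So assume $\CH$ and $\wRA(\ssp)$.

We first show that $\omega_1^{L[a]}<\omega_1$ for every real $a$, by running Schindler's argument for $\BMM$ inside the coded sets; compare \cite{Fri04}. Suppose that $\omega_1^{L[a]}=\omega_1$. Then $a^\sharp$ does not exist, lemma~\ref{L.Coding} applies, and $a$ is itself a reshaped set in $\C$. Let $Y\in\C$ be any reshaped set, and pass to an extension as in lemma~\ref{L.Prepare}. There, let $M\prec H_{\omega_2}$ be countable with $Y\in M$, and let $\xi=M\cap\omega_1$ and $\beta=\ot(M\cap\omega_2)$. The collapse of $M$ includes $L_\beta[Y\cap\xi]$ and sees that $\xi$ is uncountable, so $\beta\leq f_Y(\xi)$. By lemma~\ref{L.Reshape}, in an $\ssp$ extension of $V$ there are a reshaped $Y'$ and a club on which $f_{Y'}<f_Y$. This is a $\Sigma_1$ assertion about $Y$ and $\omega_1$, so such a set and club exist in $\C$. Repeating this step $\omega$ times and choosing a point in all the clubs, we obtain an infinite descending sequence of ordinals, a contradiction.

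If every set has a sharp, then (2) is trivial and (1) holds because the uncountable cardinals are Silver indiscernibles. Suppose then that some set has no sharp, and fix $\theta>\omega_1$. Apply lemma~\ref{L.Prepare}, then lemma~\ref{L.Reshape} with $f$ constantly $\omega_1$, and then code the reshaped set by a real. The result is an $\ssp$ extension $V[g]$ in which $|\theta|=\omega_1=\omega_1^{L[b]}$ for some real $b$.

Let $N$ be any resurrection extending $V[g]$. By $\CH$ and the previous step, $\Hc$ satisfies that every set is countable and that for every real $x$ some ordinal is uncountable in $L[x]$. The same holds in $\Hc^N$, and so
$$\cc^N=\omega_1^N>\omega_1^{L[b]}=\omega_1^V.$$
Thus every such resurrection collapses $\omega_1$, and $\RA(\ssp)$ fails, which proves (2). Furthermore, $\gamma=\omega_1^N$ exceeds $\theta$, and restricting $\Hc\prec\Hc^N$ to $L$ gives $L_{\omega_1^V}\prec L_\gamma$. Both ordinals are regular in $L$. As at the end of the proof of theorem~\ref{T.Lower}, both are $\aleph$-fixed points there, hence inaccessible. So $\omega_1^V$ is uplifting in $L$, which proves (1).
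\end{proof}

\section{The three levels of consistency strength}

We can now collect the equiconsistencies.

\begin{maintheorem}\label{T.Main}
Over $\ZFC$, the theories within each of the following groups are equiconsistent, and the three groups are strictly increasing in consistency strength. In the second group, $\Gamma$ may be the class of axiom-A, $\alpha$-proper, proper or semi-proper forcing.
\begin{enumerate}
\item[\textup{I.}]
 \begin{enumerate}
 \item[\textup{(a)}] $\ZFC$
 \item[\textup{(b)}] $\wRA(\ccc)$
 \item[\textup{(c)}] $\wRA(\ccc)+\neg\CH$
 \end{enumerate}
\smallskip
\item[\textup{II.}]
 \begin{enumerate}
 \item[\textup{(a)}] There is a $\sigma$-uplifting cardinal.
 \item[\textup{(b)}] $\RA(\Gamma)$
 \item[\textup{(c)}] $\RA(\Gamma)+\CH$
 \item[\textup{(d)}] $\wRA(\Gamma)$
 \item[\textup{(e)}] $\wRA(\Gamma)+\CH$
 \item[\textup{(f)}] $\wRA(\closedccc)$
 \end{enumerate}
\smallskip
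\item[\textup{III.}]
 \begin{enumerate}
 \item[\textup{(a)}] There is an uplifting cardinal.
 \item[\textup{(b)}] $\wRA(\ssp)$
 \item[\textup{(c)}] $\wRA(\ssp)+\CH$
 \item[\textup{(d)}] $\wRA(\omega_1\textup{-preserving})$
 \end{enumerate}
\end{enumerate}
\end{maintheorem}

\begin{proof}
For group I, apply theorem~\ref{T.ccc} in $L$ with $\delta=\omega_2$. In group II, theorem~\ref{T.Upper} gives a model of (c) from (a). Theory (c) implies (b), (d) and (e), and each of these implies (f). From (f), theorems~\ref{T.Lower} and~\ref{T.Bounds} give a model of (a), namely $L$ or $L_{\omega_1^V}$. In group III, an uplifting cardinal gives a model of $\RA(\all)+\CH$ by \cite[theorem 19]{HJ14}, and this satisfies (b), (c) and (d). Each of these implies (b), which yields (a) in $L$ by theorem~\ref{T.ssp}. The strictness follows from theorem~\ref{T.Bounds}.
\end{proof}

The theories in the main theorem of \cite{HJ14} all belong to group III. Since $\wRA(\text{countably closed})$ follows from $\CH$ \cite[theorem 8]{HJ14}, we now know the exact strength of each of them after the hypothesis $\neg\CH$ is deleted, and also after $\RA$ is weakened to $\wRA$.

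We have not determined the strength of $\RA(\ssp)$. Theorem~\ref{T.ssp} places it above group III. For an upper bound, Woodin showed that collapsing the supremum of infinitely many strong cardinals gives projective absoluteness in all further forcing extensions (see \cite{Hau95}). In such a model $\CH$ implies $\RA(\ssp)$, since any $\Q$ may be followed by the countably closed forcing of $\CH$; the same observation is credited to Moore in \cite{HJ14} for $\RA(\all)$. When $\CH$ fails, even $\wRA(\ssp)$ implies $\BMM$, and hence an inner model with a strong cardinal \cite{Sch06}, and our methods add nothing to that bound. There is also a gap for $\wRA(\ccc)+\CH$, which by theorems~\ref{T.cccCH} and~\ref{T.Upper} lies between a worldly cardinal of uncountable cofinality and a $\sigma$-uplifting cardinal.

\begin{question}
What is the exact consistency strength of $\RA(\ssp)$, with or without $\neg\CH$? Is $\wRA(\ccc)+\CH$ equiconsistent with a $\sigma$-uplifting cardinal?
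\end{question}

\end{document}
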